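\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Poisson and quasi-Poisson moduli spaces]{Poisson and quasi-Poisson moduli spaces of quasi-surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We extend Turaev's quasi-Poisson brackets of quasi-surfaces to representation schemes with arbitrary smooth affine structure group. For the module of loops and for each group $GL_n(\CC)$, we find all quasi-surfaces whose bracket satisfies the Jacobi identity.
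\end{abstract}

\maketitle

\section{Introduction}

A quasi-surface is a space made of an oriented surface and an arbitrary singular part, which meet along segments called gates. Turaev \cite{Tu1}, \cite{Tu4} proved that the intersection bracket and the gate brackets of loops in a quasi-surface are braces, and deduced that the algebras of trace functions on its $GL_n$-moduli spaces are quasi-Poisson. We strengthen this result in two ways. First, we replace $GL_n$ by any smooth affine group scheme over any ring, and the trace algebra by the whole representation algebra. Second, we determine exactly when ``quasi-Poisson'' can be improved to ``Poisson''.

The first result adapts methods known for surfaces. These are the fusion of \cite{FR}, \cite{AKsM}, the intersection formulas for surfaces with marked points of \cite{MT1}, \cite{LS}, \cite{Ni}, and the passage from Fox pairings to brackets for group schemes of \cite{MT2}; see also the recent paper \cite{AF}.

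The second result is the main contribution of this paper. The question of the Jacobi identity is raised for a class of quasi-surfaces in the introduction to \cite{Tu2}, where the answer is noted to be negative in general. The Jacobiator is a sum over the gates \cite{Tu3}, but its terms may vanish or cancel. We show that all such vanishing comes from one move on the dual graph of the gates, with a single exception for $GL_2$. The criterion covers the bracket of loops over any ring and the $GL_n(\CC)$-moduli spaces for every~$n$, with no assumption on the singular part. Under an assumption on the singular part, it also covers all complex simple groups of rank $\geq 2$. As a consequence, when the surface is compact, a non-zero intersection bracket is a Lie bracket only if it is twice the Goldman bracket of a surface, possibly with cone points of order~2. We know of no earlier criterion of this kind.

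Sections \ref{alg} and \ref{wts} contain the algebraic and combinatorial tools. The theorems are stated in Section~\ref{main} and proved in Sections \ref{pf1} and~\ref{pf2}.

\section{Algebraic preliminaries}\label{alg}

Modules and algebras are taken over a non-zero commutative ring~$R$. The symbol $[a,b]$ without a subscript denotes a commutator.

\subsection{Braces} We use the terminology of \cite{Tu4}. For an algebra~$A$, set $\check A=A/[A,A]$ and write $\langle a\rangle$ for the class of $a\in A$. A multilinear map $\check A^m\to \check A$ is an \emph{$m$-brace} if, as a function of any one variable, it is induced by a derivation of~$A$. For commutative~$A$, braces are multiderivations. The \emph{Jacobiator} of a bilinear operation $\{-,-\}$ is
$$J(x,y,z)=\{\{x,y\},z\}+\{\{y,z\},x\}+\{\{z,x\},y\}.$$
A skew-symmetric 2-brace and a cyclically symmetric 3-brace~$\mu$ form a \emph{quasi-Poisson pair} if $J(x,y,z)=\mu(x,y,z)-\mu(z,y,x)$. We will often use the alternating map
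$$\Phi:A^3\to \check A,\qquad \Phi(a,b,c)=\langle abc-cba\rangle=\langle [a,b]c\rangle .$$

\subsection{Fox derivatives} Let $\pi$ be a group and $A=R[\pi]$. The linear extension of inversion in~$\pi$ is denoted by a bar. A \emph{Fox derivative} is a map $\partial:\pi\to A$ with $\partial(xy)=\partial(x)+x\,\partial(y)$. If $\partial(x)=\sum_{u\in\pi} c_u u$, put
$$\Delta_\partial(x)=\sum_u c_u\, u^{-1}xu .$$
This defines a linear map $\Delta_\partial:\check A\to A$, see \cite[Lemma A.1]{Tu4}. It is zero if~$\partial$ is \emph{inner}, that is, of the form $x\mapsto (1-x)a$ with $a\in A$.

\subsection{Representation algebras}\label{rep} Let $G$ be a smooth affine group scheme over~$R$. Its Lie algebra $\g$ is a finitely generated projective module. The functor $S\mapsto \Hom(\pi,G(S))$ is represented by a commutative algebra $\OO=\OO(\pi,G)$, on which~$G$ acts by conjugation. Let $\rho:\pi\to G(\OO)$ be the universal homomorphism. The algebra $\OO$ is generated by the elements $f_x=f(\rho(x))$, where $x\in\pi$ and~$f$ is a regular function on~$G$. Define $f'_x\in\g^*\otimes\OO$ by
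$$f\big((1+\epsilon\xi)\rho(x)\big)=f_x+\epsilon f'_x(\xi),\qquad \epsilon^2=0 .$$

The algebra $A$ acts on $\g\otimes\OO$ through $\operatorname{Ad}\circ\rho$. Derivations of $\OO$ correspond to lifts of~$\rho$ to $G(\OO[\epsilon])$, hence to 1-cocycles $\pi\to\g\otimes\OO$. For a Fox derivative~$\partial$ and $\xi\in\g\otimes\OO$, the map $x\mapsto\partial(x)\xi$ is a cocycle. We thus get a derivation
$$\nabla_\partial:\OO\to\g^*\otimes\OO,\qquad (\nabla_\partial f_x)(\xi)=f'_x(\partial(x)\xi).$$
The formula shows that $\nabla_\partial$ is $G$-equivariant. If $\partial$ is inner, the cocycles are infinitesimal conjugations, so $\nabla_\partial$ annihilates the algebra of invariants $\OO^G$.

A $G$-invariant tensor $\tau\in\g^{\otimes m}$ yields an equivariant $m$-brace
$\tau(\nabla_\partial F_1,\dots,\nabla_\partial F_m)$ in~$\OO$. By invariance, this brace does not change when $\partial$ is multiplied on the right by an element of~$\pi$.

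For $G=GL_n$, the algebra $\OO$ is the algebra $A_n$ of \cite{Tu4}. We identify $\g^*$ with $\g$ by the trace form, write $\tr (x)$ for $\tr\rho(x)$, and let $\tau_m\in\g^{\otimes m}$ be the tensor $(\xi_1,\dots,\xi_m)\mapsto\tr(\xi_1\cdots\xi_m)$. Since $\tr'_x(\xi)=\tr(\xi\rho(x))$, we have
\begin{equation}\label{trace}\nabla_\partial\tr(x)=\rho(\Delta_\partial(x)).\end{equation}

\subsection{Fusion}\label{fus} Let $t=\sum_a t_a\otimes t^a\in\g\otimes\g$ be symmetric and $G$-invariant. Then the tensor
$$\phi=\sum_{a,b}[t_a,t_b]\otimes t^a\otimes t^b$$
is $G$-invariant and changes sign under all transpositions. For $GL_n$ and $t=\tau_2$, we have $\phi(\xi_1,\xi_2,\xi_3)=\tr(\xi_1\xi_2\xi_3-\xi_3\xi_2\xi_1)$.

Let a finite set $I$ be partitioned into linearly ordered blocks. Put $s_{ij}=\sgn(j-i)$ if $i,j$ lie in one block and $s_{ij}=0$ otherwise. The next lemma is a form of the fusion formula of \cite{AKsM}.

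\begin{lemma}\label{fusion} Let $B$ be a commutative algebra with derivations $\nabla_i:B\to\g^*\otimes B$, $i\in I$. Suppose that the operators $D_i^\xi F=(\nabla_iF)(\xi)$ satisfy $[D_i^\xi,D_j^\zeta]=\delta_{ij}D_i^{[\xi,\zeta]}$ for $\xi,\zeta\in\g$. For a block $\beta$, set $\nabla_\beta=\sum_{i\in\beta}\nabla_i$. Then the Jacobiator of the skew-symmetric brace $\{F_1,F_2\}=\sum_{i,j}s_{ij}\,t(\nabla_iF_1,\nabla_jF_2)$ is
$$\sum_{i}\phi(\nabla_iF_1,\nabla_iF_2,\nabla_iF_3)-\sum_\beta\phi(\nabla_\beta F_1,\nabla_\beta F_2,\nabla_\beta F_3).$$
\end{lemma}

\begin{proof} The terms of the Jacobiator in which $F_1$ is differentiated twice come from $\{\{F_1,F_2\},F_3\}-\{\{F_1,F_3\},F_2\}$. Their sum is
$$\sum s_{ij}s_{kl}\,\big([D_k^{t_b},D_i^{t_a}]F_1\big)\big(D_j^{t^a}F_2\big)\big(D_l^{t^b}F_3\big)=-\sum_{i,j,l}s_{ij}s_{il}\,\phi(\nabla_iF_1,\nabla_jF_2,\nabla_lF_3).$$
So the coefficient of $\phi(\nabla_iF_1,\nabla_jF_2,\nabla_lF_3)$ in the Jacobiator is $-(s_{ij}s_{il}+s_{jl}s_{ji}+s_{li}s_{lj})$. This number is $-1$ if $i,j,l$ lie in one block and are not all equal, and is~$0$ otherwise.
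\end{proof}

\section{Weights, graphs, and Cartan subalgebras}\label{wts}

The three lemmas of this section will serve to produce non-zero Jacobiators.

\subsection{Weights of groups} Let $H$ be a group. For an integer $n\geq2$, let $H_{(n)}$ be the quotient of~$H$ by the common kernel of all homomorphisms $H\to GL_n(\CC)$. Set $H_{(\infty)}=H$. For $2\leq n\leq\infty$, define the \emph{$n$-weight} of~$H$ by
$$w_n(H)=\begin{cases}0&\text{if $H_{(n)}$ is trivial,}\\
1&\text{if $H_{(n)}$ has order 2, or if $n=2$ and $H_{(2)}\neq 1$ is abelian,}\\
2&\text{otherwise.}\end{cases}$$
Matrix units are denoted by $e_{ij}$.

\begin{lemma}\label{idem} Let $2\leq n<\infty$.

(a) If $w_n(H)\geq1$, then the image of some representation $\CC[H]\to{\rm Mat}_n(\CC)$ contains $e_{11}$.

(b) If $n\geq3$ and $w_n(H)=2$, then the image of some such representation contains both $e_{11}$ and $e_{22}$.
\end{lemma}

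\begin{proof} If $H$ has an irreducible representation of dimension $d$ with $2\leq d\leq n$, add $n-d$ trivial summands to it. By the density theorem, the image contains ${\rm Mat}_d(\CC)\oplus0$, and we are done. Assume that there is no such representation, and let $m$ be the number of characters $H\to\CC^*$. Distinct characters are linearly independent. So for $m\geq2$ the conclusion of (a) holds for $\chi\oplus1^{n-1}$ with $\chi\neq1$. For $m\geq3$ the conclusion of (b) holds for $\chi_1\oplus\chi_2\oplus1^{n-2}$ with $1,\chi_1,\chi_2$ distinct.

It remains to show that $m\leq2$ implies $|H_{(n)}|\leq m$. Let $H_0$ be the common kernel of the characters; it has index~$m$. Every $n$-dimensional representation of~$H$ is triangular in some basis, with $H_0$ acting by unipotent matrices. Suppose that $H_0$ acts non-trivially. An entry of the first non-zero superdiagonal gives a non-zero homomorphism $H_0\to\CC$, and hence a character $\chi\neq1$ of~$H_0$. The representation of~$H$ induced from~$\chi$ has dimension $m\leq n$. Its composition factors are therefore characters of~$H$ and are trivial on $H_0$. This contradicts $\chi\neq1$.
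\end{proof}

\subsection{Weighted graphs} Let $\Gamma$ be a finite graph with vertex set~$V$, possibly with multiple edges but with no edge from a vertex to itself. Write $d(v)$ for the degree of~$v$. Given $w:V\to\{0,1,2\}$, form a graph $\Gamma^+$ by adding a vertex~$\omega$ and joining it to each $v\in V$ by $w(v)$ edges. If a path from $V$ to $V$ passes once through~$\omega$, we call its parts in~$\Gamma$ before and after~$\omega$ its \emph{head} and \emph{tail}. The next lemma is in the spirit of Mader's theorem on local connectivity \cite{Ma}.

\begin{lemma}\label{graph} Suppose that $\Gamma$ has an edge and that $d(v)+w(v)\geq3$ for all $v\in V$. Then there are an edge~$e$ of~$\Gamma$, with ends $u,u'$, and two edge-disjoint simple paths $P_1,P_2$ from~$u$ to~$u'$ in $\Gamma^+\setminus e$. They can be chosen so that, if both pass through~$\omega$, their heads are disjoint from their tails.
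\end{lemma}

\begin{proof} For non-empty $S\subset V$, let $c(S)$ be the number of edges of $\Gamma^+$ with exactly one end in~$S$. By Menger's theorem, it suffices for the first claim to find an edge of~$\Gamma$ whose ends are not separated by any $U\subset V$ with $c(U)\leq2$. If there are no sets with $c\leq2$, any edge will do. Otherwise, let $S_0$ be a minimal set with $c(S_0)\leq1$ if there is one, and let $S_0=V$ if not. Let $S\subset S_0$ be a minimal set with $c(S)\leq2$. The vertices of~$S$ have degree $\geq3$ in $\Gamma^+$, so some edge~$e$ has both ends in~$S$.

Suppose that a set $U$ with $c(U)\leq2$ separates the ends of~$e$. Put $S_1=S\cap U$ and $S_2=S\setminus U$, and let $m\leq c(U)$ be the number of edges between them. By the minimality of~$S$,
$$6\leq c(S_1)+c(S_2)=c(S)+2m\leq6 .$$
Hence all edges leaving~$U$ join $S_1$ to $S_2$, and exactly one edge joins each $S_i$ to the complement of~$S$. This complement, taken in $\Gamma^+$, splits into $T_1=U\setminus S$ and the remaining part~$T_2$. The only edge leaving $T_i$ goes to $S_i$. In particular $c(T_1)=1$, and so $c(S_0)\leq1$. Choose~$i$ such that no edge leaving $S_0$ has its outer end in~$T_i$. Then $T_i\cap S_0$ is a non-empty proper subset of $S_0$ with $c=1$, a contradiction.

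Now choose $P_1,P_2$ of least total length. They are simple. Suppose that the head of $P_1$ meets the tail of $P_2$ at~$v$. Following $P_1$ to~$v$ and then $P_2$, and following $P_2$ to~$\omega$ and then $P_1$, we get a shorter pair. The same argument applies with the indices exchanged.
\end{proof}

\subsection{Cartan subalgebras}\label{cart} By a \emph{simple group} we mean a connected complex algebraic group~$G$ with simple Lie algebra. We identify $\g^*$ with $\g$ by the Killing form and take~$t$ dual to this form, so that $\phi(\xi_1,\xi_2,\xi_3)=([\xi_1,\xi_2],\xi_3)$. ``Generic'' means lying in a suitable dense Zariski open set. For generic $g\in G$, the fixed space $\h_g$ of $\operatorname{Ad}_g$ is a Cartan subalgebra.

\begin{lemma}\label{cartan} Let $G$ be a simple group of rank $r\geq2$. For generic $(a,b)\in G^2$:

(a) $\h_a\cap\h_b=0$ and $\phi$ is non-zero on $(\h_a+\h_b)^\perp$;

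(b) the span of $[\h_a,\h_b]$ has dimension $>r$.
\end{lemma}

\begin{proof} Both conditions are open, so it suffices to find a pair of Cartan subalgebras satisfying each. Fix a Cartan subalgebra $\h$ with simple roots $\beta_1,\dots,\beta_r$, numbered so that $\beta_1+\beta_2$ is a root. Let $\nu$ be a sum of non-zero vectors of the root spaces $\g_{\beta_i}$, one from each. Then $[\nu,\h]=\bigoplus_i\g_{\beta_i}$. As $s\to0$, the space $\h+\exp(s\ad\nu)\h$ has dimension $2r$ and tends to $\h\oplus[\nu,\h]$. The orthogonal complement of the limit contains $\g_{\beta_1}$, $\g_{\beta_2}$, $\g_{-\beta_1-\beta_2}$, so $\phi$ is non-zero on it. This gives (a).

The element $\nu$ is regular nilpotent. Its centralizer $\mathfrak z$ contains $\nu$ and the highest root space, so $[\mathfrak z,\h]$ spans a space of dimension $>r$. Centralizers of regular elements vary continuously. Hence the same inequality holds for the centralizer of a regular semisimple element close to~$\nu$. This gives (b).
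\end{proof}

\section{The main theorems}\label{main}

We recall the brackets of quasi-surfaces and state our results.

\subsection{Quasi-surfaces}\label{qs} Following \cite{Tu4}, a \emph{quasi-surface} is a path-connected space~$X$ obtained by attaching an oriented surface~$\Sigma$, the \emph{core}, to a topological space~$Y$ along finitely many ($\geq1$) disjoint closed segments of $\partial\Sigma$. Parallel copies of these segments, pushed slightly into~$\Sigma$, are the \emph{gates} $\alpha_k$. They cut off a copy $\Sigma'\subset X$ of~$\Sigma$. A transversal crossing~$p$ of a loop with a gate has sign $\varepsilon_p=1$ if the loop enters $\Sigma'$ at~$p$, and $\varepsilon_p=-1$ otherwise. Fix $*\in Y$ and set $\pi=\pi_1(X,*)$ and $A=R[\pi]$. Then $M(X)=\check A$ is the free module on the free homotopy classes of loops.

Choose a path $\gamma$ from $*$ to $\alpha_k$. For a based loop~$a$ transversal to $\alpha_k$, set
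\begin{equation}\label{gate}\partial_k(a)=\sum_p\varepsilon_p\,[a^p],\end{equation}
where $p$ runs over the crossings with $\alpha_k$, and the loop $a^p$ follows~$a$ to~$p$ and returns along $\alpha_k$ and $\gamma^{-1}$. This is a Fox derivative \cite[Lemma A.4]{Tu4}. A change of~$\gamma$ multiplies it on the right by an element of~$\pi$. Write $\Delta_k,\nabla_k$ for the associated operators. Turaev's \emph{total gate brackets} are
$$\mu^m(x_1,\dots,x_m)=\sum_k\langle\Delta_k(x_1)\cdots\Delta_k(x_m)\rangle .$$
For $G$ as in Section~\ref{rep} and an invariant tensor $\tau\in\g^{\otimes m}$, we define an equivariant $m$-brace in $\OO(\pi,G)$ by
$$\mu_\tau(F_1,\dots,F_m)=\sum_k\tau(\nabla_kF_1,\dots,\nabla_kF_m).$$

A pair of loops $a,b$ in general position is \emph{admissible} if on each gate, oriented as a part of $\partial\Sigma'$, the crossings of~$a$ precede those of~$b$. Any two elements of~$\pi$ are represented by an admissible pair. For an intersection point $r\in\Sigma'$ of~$a$ and~$b$, let $\varepsilon_r$ be its sign, and let $u_r\in\pi$ be the loop following~$a$ to~$r$ and returning backwards along~$b$. For crossings $p$ of~$a$ and $q$ of~$b$ with the same gate, define $u_{p,q}$ similarly, passing from~$p$ to~$q$ in the gate. Set
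\begin{equation}\label{eta}\eta(a,b)=2\sum_r\varepsilon_r\,u_r-\sum_{p,q}\varepsilon_p\,\varepsilon_q\,u_{p,q}\in A .\end{equation}
If $\eta(a,b)=\sum_uc_uu$, then the \emph{intersection bracket} of \cite[Lemma 6.1]{Tu4} is
\begin{equation}\label{br}[\langle a\rangle,\langle b\rangle]_X=\sum_uc_u\,\langle aubu^{-1}\rangle .\end{equation}

\subsection{Braces in representation algebras}

\begin{theor}\label{A} Let $X$ be a quasi-surface.

(i) Formula \eqref{eta} defines a map $\eta:\pi\times\pi\to A$. It is a Fox derivative in the first variable, and $\eta(y,x)=-\overline{\eta(x,y)}$.

(ii) For any smooth affine group scheme~$G$ over~$R$ and any invariant symmetric $t\in\g\otimes\g$, there is a unique 2-brace in $\OO(\pi,G)$ such that
\begin{equation}\label{def}\{f_x,h_y\}=(f'_x\otimes h'_y)\big((\eta(x,y)\otimes1)\,t\big)\end{equation}
for all generators $f_x,h_y$. It is skew-symmetric and $G$-equivariant, and its Jacobiator is $\mu_\phi$.

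(iii) For $G=GL_n$ and $t=\tau_2$, the braces $\{-,-\}$ and $\mu_{\tau_3}$ form a quasi-Poisson pair in $A_n$. The trace $M(X)\to A_n$ carries $[-,-]_X$ to $\{-,-\}$ and $\mu^m$ to $\mu_{\tau_m}$.
\end{theor}

If $1/2\in R$, then (ii) gives a quasi-Poisson pair $\{-,-\}$, $\frac12\mu_\phi$ in $\OO$ and in $\OO^G$ for every~$G$. Restricting (iii) to the subalgebra generated by traces, we recover \cite[Corollary 4.3]{Tu4}. Claim (i) refines \cite[Theorem 4.1]{Tu4}: it implies that $x\mapsto\sum_uc_u\,uyu^{-1}x$, where $\eta(x,y)=\sum_uc_uu$, is a derivation of~$A$ inducing $[-,y]_X$.

\subsection{Reduced graphs}\label{red} A set $E$ of gates has a dual graph $\Gamma_E$. Its edges are the elements of~$E$, directed by the positive crossings. Its vertices are the path components of the complement of these gates in~$X$. Let $H_v$ be the fundamental group of the component~$v$. When $E$ is the set of all gates, the vertices correspond to the components of~$Y$ and of~$\Sigma$, and each vertex is a source or a sink.

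Fix $n$ with $2\leq n\leq\infty$. An \emph{$n$-move} selects a vertex~$v$ such that
$$d(v)\geq1\qquad\text{and}\qquad d(v)+w_n(H_v)\leq2,$$
and removes from~$E$ all edges at~$v$. This merges~$v$ with its neighbors, and each vertex is again a source or a sink. The group of the new vertex is the free product of the merged groups, with an extra factor~$\ZZ$ if two parallel edges were removed.

Start with the set of all gates and perform $n$-moves, in any order, until none is possible. We call the resulting graph an \emph{$n$-reduced graph} of~$X$.

\subsection{The Jacobi identity} Let $R=\CC$, and let $G$ be $GL_n$ with $t=\tau_2$ or a simple group. We say that the \emph{$G$-moduli space of~$X$ is Poisson} if the Jacobiator of any three elements of $\OO^G$ vanishes at every homomorphism $\pi\to G(\CC)$. Thus nilpotent functions are disregarded. For $GL_1$ this always holds, since $\phi=0$.

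\begin{theor}\label{B} Let $X$ be a quasi-surface. For each $n$, let $\Gamma_n$ be any $n$-reduced graph of~$X$.

(i) Over any ring $R\neq0$, the bracket $[-,-]_X$ satisfies the Jacobi identity if and only if $\Gamma_\infty$ is a point.

(ii) For $3\leq n<\infty$, the $GL_n$-moduli space of~$X$ is Poisson if and only if $\Gamma_n$ is a point.

(iii) The $GL_2$-moduli space of~$X$ is Poisson if and only if $\Gamma_2$ is a point or consists of two vertices of 2-weight zero joined by three edges.

(iv) Suppose that the fundamental group of each path component of~$Y$ is trivial or maps onto~$\ZZ$. Let $G$ be a simple group of rank $\geq2$. Then the $G$-moduli space of~$X$ is Poisson if and only if $\Gamma_\infty$ is a point.
\end{theor}

The hypothesis of (iv) holds when the groups of the components of~$Y$ are free, as in all examples of \cite[Section 4.2]{Tu4}. We make no claim for simple groups without this hypothesis.

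\begin{corol}\label{C} Let $X$ have compact core, and suppose that $[-,-]_X\neq0$. This bracket satisfies the Jacobi identity if and only if there are a compact oriented surface~$S$ and an epimorphism $\pi_1(S)\to\pi$ which carries twice the Goldman bracket of~$S$ to $[-,-]_X$, and whose kernel is normally generated by the squares of some (possibly none) of the boundary loops.
\end{corol}

For the Goldman bracket see \cite{Go}, and for its version with cone points see \cite{CG}.

\subsection{Example} Collapse $m\geq 3$ disjoint boundary segments of a disk to one point. The dual graph has two vertices with trivial groups and $m$ edges, and it admits no moves. So $[-,-]_X$ is not a Lie bracket. Among the $GL_n$-moduli spaces with $n\geq2$, exactly one is Poisson, the one with $m=3$ and $n=2$.

\section{Disks and proof of Theorem~\ref{A}}\label{pf1}

\subsection{Cutting the core}\label{cut} Every compact subset of $\Sigma'$ lies in a compact subsurface which contains a neighborhood of the gates and has a gate in each component. Replacing $\Sigma'$ by such subsurfaces, we obtain quasi-surfaces inside~$X$ whose fundamental groups and representation algebras have direct limits $\pi$ and~$\OO$. Formulas \eqref{gate}, \eqref{eta}, \eqref{def} are compatible with the inclusions. We may therefore assume that $\Sigma$ is compact.

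Cut $\Sigma'$ into disks along disjoint proper arcs missing the gates. The gates and the copies of the cutting arcs on the boundary of a disk~$D$ are its \emph{sides}. Order $\partial D$ linearly, following its orientation from a point outside the sides. The set~$I$ of all sides is then partitioned into ordered blocks, and $s_{ij}$ is defined as in Section~\ref{fus}.

For each disk~$D$, attach to~$X$ a new segment $\gamma_D$ from~$*$ to an interior point of~$D$. The fundamental group $\hat\pi$ of the resulting space retracts onto~$\pi$, so $\OO\subset\hat\OO=\OO(\hat\pi,G)$. A side~$i$ of~$D$ defines a Fox derivative $\partial_i$ of $\hat\pi$ by \eqref{gate}. Here a crossing is positive if it enters~$D$ through~$i$, and the path to the side is $\gamma_D$ followed by a path in~$D$.

\begin{lemma}\label{disk} For each disk $D$, the sum $\sum_{i\subset D}\partial_i$ vanishes on~$\pi$. For any admissible pair of based loops in~$X$,
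\begin{equation}\label{etadisk}\eta(a,b)=\sum_{i,j\in I}s_{ij}\,\partial_i(a)\,\overline{\partial_j(b)} .\end{equation}
\end{lemma}

\begin{proof} Put the cutting arcs in general position with respect to $a,b$. The loop~$a$ meets~$D$ in finitely many arcs. For such an arc~$\lambda$, let $g_\lambda\in\hat\pi$ be the loop following~$a$ up to~$\lambda$ and returning through~$D$ and $\gamma_D^{-1}$. Give the initial point of~$\lambda$ the sign $+1$ and the terminal point the sign $-1$. Then $\partial_i(a)=\sum\varepsilon_p\,g_\lambda$, the sum over the arcs~$\lambda$ and their ends~$p$ lying on~$i$. This proves the first claim.

For arcs $\lambda$ of~$a$ and $\kappa$ of~$b$ in~$D$, the algebraic intersection number satisfies
$$2\,\lambda\cdot\kappa=\sum_{p\in\partial\lambda,\ q\in\partial\kappa}\varepsilon_p\,\varepsilon_q\sgn(q-p).$$
Indeed, both sides vanish if the ends do not alternate. Both equal~$2$ if the order of the ends is: start of~$\lambda$, start of~$\kappa$, end of~$\lambda$, end of~$\kappa$. Both change sign when an arc is reversed or the arcs are exchanged.

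Multiply this identity by $g_\lambda g_\kappa^{-1}$ and sum over all $D,\lambda,\kappa$. On the left we get $2\sum_r\varepsilon_ru_r$. On the right, the pairs $p,q$ on distinct sides give the right-hand side of \eqref{etadisk}. The pairs on one gate give $\sum\varepsilon_p\varepsilon_qu_{p,q}$, by admissibility. A pair on one cutting arc occurs twice, with the same group element, the same product $\varepsilon_p\varepsilon_q$, and opposite orders, so its contributions cancel.
\end{proof}

\subsection{Proof of Theorem~\ref{A}} Claim (i) follows from \eqref{etadisk}. The uniqueness in (ii) is clear. To prove the existence, we apply Lemma~\ref{fusion} to the derivations $\nabla_i=\nabla_{\partial_i}$ of~$\hat\OO$.

Pull each passage of a loop through a disk~$D$ back to~$*$ along $\gamma_D$. This shows that $\hat\pi$ is generated by loops~$c$ which leave a disk through a side~$j$, then enter a disk through a side~$i$, and cross no other sides. Such a loop begins and ends with the corresponding segments $\gamma_D^{\pm1}$. We also allow it to begin or end directly at $*\in Y$, in which case $j$ or~$i$ is absent. We have $\partial_l(c)=\delta_{li}\,c-\delta_{lj}$, so
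$$D_l^\xi f_c=(\delta_{li}\,\xi^Lf-\delta_{lj}\,\xi^Rf)_c,$$
where $\xi^L,\xi^R$ are the left and right invariant vector fields on~$G$. The maps $\xi\mapsto\xi^L$ and $\xi\mapsto-\xi^R$ are Lie algebra homomorphisms with commuting images. Hence the hypothesis of Lemma~\ref{fusion} holds on generators of $\hat\OO$, and therefore everywhere.

The brace of Lemma~\ref{fusion} is skew-symmetric and equivariant. The invariance of~$t$ gives $(g\otimes h)t=(gh^{-1}\otimes1)t$ for $g,h\in\hat\pi$. So, by \eqref{etadisk}, the brace satisfies \eqref{def} and preserves~$\OO$. In the formula for its Jacobiator, the block terms vanish on~$\OO$ by Lemma~\ref{disk}. If $i,j$ are the two copies of a cutting arc, then $\partial_j=-\partial_i\cdot g$ for some $g\in\hat\pi$, so the terms of~$i$ and~$j$ cancel. The remaining terms are those of the gates, and they add up to $\mu_\phi$. This proves (ii).

The first claim of (iii) follows from (ii) and the expression for~$\phi$ in Section~\ref{fus}. The second follows from \eqref{trace}, \eqref{br}, and the equality $(\tr'_x\otimes\tr'_y)((u\otimes1)\tau_2)=\tr(xuyu^{-1})$. \qed

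\section{Gates and proof of Theorem~\ref{B}}\label{pf2}

\subsection{Gate terms} We treat three settings in parallel: loops, the group $GL_n$, and a simple group~$G$ as in (iv). In the first and third settings we use $n=\infty$. In the third, every group $H_v$ is trivial or maps onto~$\ZZ$. Indeed, the components of~$\Sigma$ have free fundamental groups, and the property is preserved by the moves. So in this setting all weights are $0$ or~$2$.

In each setting the Jacobiator is a sum $J=\sum_kJ_k$ over the gates. For loops, \cite[Theorem 4.2]{Tu3} states that $J(x,y,z)=\mu^3(x,y,z)-\mu^3(z,y,x)$, so that
$$J_k(x,y,z)=\Phi(\Delta_kx,\Delta_ky,\Delta_kz).$$
For moduli spaces, $J_k(F_1,F_2,F_3)=\phi(\nabla_kF_1,\nabla_kF_2,\nabla_kF_3)$ by Theorem~\ref{A}. The algebra $\OO^{GL_n}$ is generated by traces \cite{Pr}. Hence, by \eqref{trace}, the $GL_n$-moduli space is Poisson if and only if $\tr\rho(J(x,y,z))=0$ for all $x,y,z\in A$ and all $\rho:\pi\to GL_n(\CC)$. From now on $\rho$ denotes a complex representation.

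Moving the base point along a path changes $\partial_k$ by an inner Fox derivative. So we may compute $J_k$, on $M(X)$ and on $\OO^G$, using any base point off the gates.

\subsection{Sufficiency}

\begin{lemma}\label{move} The terms $J_k$ of the gates removed by an $n$-move add up to zero.
\end{lemma}

\begin{proof} Let $v$ be the selected vertex. Put the base point in~$v$, and join it to the gates of~$v$ by paths in~$v$. Let $\sigma=1$ if $v$ is a sink and $\sigma=-1$ if it is a source. Consider a passage of a free loop~$x$ through~$v$, entering at a gate~$k$ and leaving at a gate~$l$. It represents some $h\in H_v$, and the rest of the loop represents some $g\in\pi$. The passage contributes $\sigma hg$ to $\Delta_k(x)$ and $-\sigma gh$ to $\Delta_l(x)$. Thus the sum of $\Delta_k(x)$ over the gates of~$v$ is a linear combination of commutators $[h,g]$ with $h\in H_v$.

Suppose that $w_n(H_v)=0$. Then this sum is zero in the setting of loops, and it is annihilated by every~$\rho$ in the setting of $GL_n$. In the third setting $H_v=1$, and the same count for based loops gives $\sum_k\partial_k(x)=\sigma(x-1)$. So $\sum_k\nabla_k$ vanishes on $\OO^G$. There are at most two gates at~$v$, and $J_k$ is cubic in $\Delta_k$ or $\nabla_k$. The claim follows.

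Suppose that $w_n(H_v)=1$, so that $v$ has a single gate~$k$. We compute in~$A$ in the setting of loops, and with the images under~$\rho$ in the setting of $GL_n$. The span of $H_v$ is generated as a module by~$1$ and an element~$s$ whose square is a scalar. (For $n=2$, recall that commutative subalgebras of ${\rm Mat}_2(\CC)$ have dimension $\leq2$.) Every value of $\Delta_k$ has the form $[s,a]$, and so anticommutes with~$s$. If $b,c$ are two more values, then $\langle[s,a]bc\rangle=\langle a[bc,s]\rangle=0$. Hence $J_k=0$.
\end{proof}

Thus $J$ is the sum of the terms $J_e$ over the edges of the reduced graph $\Gamma=\Gamma_n$. In particular, $J=0$ if $\Gamma$ is a point. Choose a point in each vertex component, and realize each edge of~$\Gamma$ by a path between these points which crosses the corresponding gate once and misses the other gates of~$\Gamma$. Take the point of a vertex~$u$ as the base point. By van Kampen's theorem,
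\begin{equation}\label{vk}\pi=\pi_1(\Gamma,u)*\big(\mathop{\ast}_v\ p_vH_vp_v^{-1}\big)\end{equation}
for any choice of edge paths $p_v$ from~$u$ to~$v$.

Consider the exceptional graph in (iii), with edges $e,e_1,e_2$ directed away from~$u$. Put $x=ee_1^{-1}$ and $c=e_1e_2^{-1}$. Then $\pi=K*\langle x\rangle$, where $K$ is the fundamental group of the complement of the gate~$e$. We have $\partial_e(K)=0$ and $\partial_e(x)=1$. For any $\rho:\pi\to GL_2(\CC)$, the group $\rho(K)$ is generated by $\zeta=\rho(c)$. Put $\xi=\zeta-\rho(x)\zeta\rho(x)^{-1}$. The cocycles $z\mapsto\partial_e(z)\xi$ and $z\mapsto\zeta-\rho(z)\zeta\rho(z)^{-1}$ agree on~$K$ and on~$x$, so they are equal. Therefore, for all $z\in\pi$,
$$\tr\big(\xi\,\rho(\Delta_ez)\big)=\tr\big((\zeta-\rho(z)\zeta\rho(z)^{-1})\rho(z)\big)=0 .$$
If $\xi\neq0$, then the traceless parts of the matrices $\rho(\Delta_ez)$ lie in a plane in $\mathfrak{sl}_2$. The alternating form $\tr\Phi$ depends only on traceless parts, so it vanishes on these matrices. If $\xi=0$, then $\rho(\pi)$ is abelian and the form vanishes again. The same holds for $e_1$ and $e_2$. This proves all the ``if'' claims of Theorem~\ref{B}.

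\subsection{Isolating a gate}\label{iso} Suppose that $\Gamma$ has an edge. Since no move is possible, Lemma~\ref{graph} applies with $w(v)=w_n(H_v)$ and gives $e,P_1,P_2$. Reversing the paths if necessary, we assume that $e$ is directed from~$u$ to~$u'$. We use $u$ as the base point, reach the gate~$e$ along the edge~$e$, and drop the index~$e$ from $\partial_e,\Delta_e,\nabla_e$. We associate with each $P_i$ certain elements of~$\pi$, its \emph{test loops}.

If $P_i$ misses $\omega$, its test loop is $x=eP_i^{-1}$. Then $\partial(x)=1$ and $\Delta(x)=x$.

If $P_i$ passes through~$\omega$, let $q$ be its head, going from~$u$ to a vertex $v_i$. Let $q'$ be~$e$ followed by the reversed tail, going from~$u$ to a vertex $v'_i$. The test loops are all $a\in q'H_{v'_i}(q')^{-1}$ and all $b\in qH_{v_i}q^{-1}$. For these,
\begin{equation}\label{ab}\partial(a)=1-a,\qquad\partial(b)=0,\qquad\Delta(ab)=[a,b].\end{equation}
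The last formula extends to linear combinations of the elements $a$ and of the elements~$b$. The vertices $v_i,v_i'$ are distinct and have positive weight.

The only gate of $\Gamma$ crossed both by test loops of $P_1$ and by test loops of $P_2$ is~$e$. Consequently, \emph{$J=J_e$ whenever the first argument is built from test loops of $P_1$ and the second from test loops of $P_2$}. The third argument is arbitrary.

For simple~$G$ we need the possible values of~$\nabla$. Generic conjugation orbits in $G^m$ are closed, see \cite{Ri}. So invariant functions separate them and, by generic smoothness, their differentials at a generic point span the annihilator of the tangent space to the orbit. Let $x_1,\dots,x_m\in\pi$, and let $(\rho(x_1),\dots,\rho(x_m))$ be generic. As $F$ runs over the invariant functions of $\rho(x_1),\dots,\rho(x_m)$, the value of $\nabla F$ at~$\rho$ then runs over the orthogonal complement of
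$$N(x_1,\dots,x_m)=\{\xi\in\g\mid\text{there is $\zeta\in\g$ with $\partial(x_j)\xi=(1-x_j)\zeta$ for all $j$}\}.$$
Write $\h_z$ for $\h_{\rho(z)}$. For test loops $x$ and $a,b$ as above,
\begin{equation}\label{N}N(x)^\perp=\h_x,\qquad N(a,b)=\h_a+\h_b .\end{equation}

We now show that $J\neq0$, apart from the exception in (iii). There are three cases.

\subsection{Neither path passes through $\omega$} Let $x,y$ be the test loops of $P_1,P_2$. Recording the passages along one edge of $P_1$ and one edge of $P_2$, we get a homomorphism from~$\pi$ to a free group of rank two which carries $x,y$ to a basis. Since $\partial(x)=\partial(y)=1$, the element $\Delta(x^2y^2)$ is the sum of the four cyclic rotations of the word $x^2y^2$. Therefore
\begin{align*}J(x,y,x^2y^2)&=\langle(xy-yx)(x^2y^2+xy^2x+y^2x^2+yx^2y)\rangle\\&=\langle x^2yxy^2\rangle-\langle x^2y^2xy\rangle .\end{align*}

\emph{Loops.} The two cyclic words are distinct, so $J\neq0$.

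\emph{The group $GL_n$, $n\geq3$.} Send $x$ to ${\rm diag}(1,2,3)$ and $y$ to a cyclic permutation matrix of size three, both extended by the identity. The trace of the expression above is $\pm2$.

\emph{The group $GL_2$.} Let $K$ be the fundamental group of the complement of the gate~$e$, and put $c=x^{-1}y=P_1P_2^{-1}\in K$. The loop~$c$ crosses an edge of $P_1$ exactly once. Hence $\pi=\langle x\rangle*K$ and $K=\langle c\rangle*K'$, where $K'$ is the free product of all $H_v$ and a free group of rank $b_1(\Gamma)-2$. For $k\in K$ we have $\Delta(xk)=xk$, so $J(x,y,xk)=\langle x[x,c]xk\rangle$. For $2\times2$ matrices, the Cayley--Hamilton identity gives $x[x,c]x=\det(x)[x,c]$. Thus
$$\tr\rho(J(x,y,xk))=\det\rho(x)\,\tr\rho(x[c,k]).$$
If $w_2(K')\geq1$, then Lemma~\ref{idem}(a) allows us to make $\rho(k)$ non-scalar for some $k\in K'$. We can then choose $\rho(c)$ and $\rho(x)$ so that the trace is non-zero. If $w_2(K')=0$, then all vertices have weight zero and $b_1(\Gamma)=2$. All degrees are then $\geq3$, and there is one more edge than there are vertices. This forces two vertices and three edges, which is the exceptional graph.

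\emph{Simple groups.} Take $(\rho(x),\rho(y))$ generic. Let $F_1$, $F_2$, $F_3$ be invariant functions of $\rho(x)$, of $\rho(y)$, and of both, respectively. If $\xi=(1-x)\zeta=(1-y)\zeta$, then $\zeta\in\h_{x^{-1}y}$. So $\dim N(x,y)$ is at most the rank of~$G$. By Lemma~\ref{cartan}(b), $[\h_x,\h_y]\not\subset N(x,y)$. By \eqref{N}, the value $([\nabla F_1,\nabla F_2],\nabla F_3)$ of~$J$ can be made non-zero.

\subsection{One path passes through $\omega$} Say this path is $P_2$. Let $x$ be the test loop of $P_1$, and let $a,b$ be test loops of $P_2$. By \eqref{vk}, the group $\pi$ retracts onto the free product of $\langle x\rangle$ and the two groups in which $a$ and~$b$ vary. We have $\Delta(xb)=xb$, and so
\begin{equation}\label{two}J(x,ab,xb)=\langle[a,b]\,x\,[b,x]\rangle=\langle abxbx\rangle-\langle baxbx\rangle-\langle[a,b]x^2b\rangle .\end{equation}

\emph{Loops.} Take $a\neq1$ and $b\neq1$. The first two words on the right are cyclically reduced. They are not conjugate, since $a$ is followed by~$b$ in one and by~$x$ in the other. They have two syllables in $\langle x\rangle$, whereas the remaining words have one. So $J\neq0$.

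\emph{The group $GL_n$, $n\geq2$.} Formula \eqref{two} remains valid for $a,b$ in the two group algebras. By Lemma~\ref{idem}(a), we can send $a$ and~$b$ to any idempotents of rank one. Take $\rho(a)=e_{11}+e_{21}$, $\rho(b)=e_{11}$, and $\rho(x)=1+e_{12}$. Then $\rho([a,b])=e_{21}$ and $\rho(x[b,x])=e_{12}$, so the trace of \eqref{two} is~$1$.

\emph{Simple groups.} Choose $a,b$ projecting to generators of infinite cyclic quotients of their groups. Then $(\rho(x),\rho(a),\rho(b))$ can be taken generic. If $\xi\in N(x,a,b)$, then $\xi=(1-x)\zeta$ with $\zeta\in\h_b$ and $x\zeta=\zeta-\xi\in\h_a$. Since $\h_{xbx^{-1}}\cap\h_a=0$, we get $N(x,a,b)=0$. So $\nabla F_1,\nabla F_2,\nabla F_3$ can take any values in $\h_x$, $(\h_a+\h_b)^\perp$, $\g$, respectively. The second space has dimension $\dim\g-2r>r$, where $r$ is the rank. It therefore does not centralize $\h_x$, and $J\neq0$.

\subsection{Both paths pass through $\omega$} The sets $\{v'_1,v'_2\}$ and $\{v_1,v_2\}$ are disjoint by Lemma~\ref{graph}. Each consists of two vertices of positive weight or of one vertex of weight two. Let $L'$ and $L$ be the free products of the groups $H_v$ over these two sets. Project $\pi$ onto $L'*L$ by killing $\pi_1(\Gamma,u)$ and the other vertex groups. Let $a_i,b_i$ be test loops of $P_i$, or linear combinations of them as in \eqref{ab}, and keep the same letters for their projections. Then $J(a_1b_1,a_2b_2,a_1b_2)$ projects to
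\begin{equation}\label{three}\Phi([a_1,b_1],[a_2,b_2],[a_1,b_2]).\end{equation}

\emph{Loops.} The weights allow us to choose non-trivial $a_1\neq a_2$ in $L'$ and non-trivial $b_1\neq b_2$ in~$L$. The terms of \eqref{three} of cyclic length six in $L'*L$ are
$$\langle a_2b_2a_1b_2a_1b_1\rangle-2\langle a_2b_2a_1b_1a_1b_2\rangle+\langle a_2b_1a_1b_2a_1b_2\rangle .$$
These three conjugacy classes are distinct, so $J\neq0$.

\emph{The group $GL_n$, $n\geq3$.} By Lemma~\ref{idem}, each of the pairs $(a_1,a_2)$, $(b_1,b_2)$ can be sent to any pair of orthogonal idempotents of rank one. Take $\rho(a_1)=e_{11}$, $\rho(a_2)=e_{22}$, and
$$\rho(b_1)=e_{13}+e_{33}-e_{12}-e_{32},\qquad\rho(b_2)=e_{23}+e_{33}-e_{21}-e_{31}.$$
The three commutators in \eqref{three} go to $e_{13}-e_{12}$, $e_{23}-e_{21}$, and $e_{21}+e_{31}$. The trace of \eqref{three} is~$-1$.

\emph{The group $GL_2$.} We can arrange that $\rho(a_1),\rho(a_2)$ do not commute, by the definition of $w_2$ if $v_1'=v_2'$ and by Lemma~\ref{idem}(a) otherwise. The same holds for $\rho(b_1),\rho(b_2)$. Denote the traceless parts of these matrices again by $a_i,b_i$. After a generic conjugation of $\rho|_L$, both $(a_1,a_2,b_2)$ and $(a_1,b_1,b_2)$ are bases of $\mathfrak{sl}_2$, because the adjoint representation is irreducible. Then $[a_2,b_2]$ and $[a_1,b_2]$ span the plane $b_2^\perp$, and $[a_1,b_1]$ lies outside this plane. Since $\tr\Phi$ is a volume form on $\mathfrak{sl}_2$, the trace of \eqref{three} is non-zero.

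\emph{Simple groups.} Choose epimorphisms $L'\to\ZZ$ and $L\to\ZZ$, and test loops $a_i,b_i$ all mapping to~$1\in\ZZ$. Take a generic $\rho$ factoring through $\ZZ*\ZZ$. Let $F_1,F_2,F_3$ be invariant functions of the images of $(a_1,b_1)$, $(a_2,b_2)$, $(a_1,b_1)$, respectively. By \eqref{N}, each $\nabla F_j$ can take any value in $(\h_{a_1}+\h_{b_1})^\perp$. So $J\neq0$ by Lemma~\ref{cartan}(a).

This completes the proof of Theorem~\ref{B}. \qed

\subsection{Proof of Corollary~\ref{C}} The condition is sufficient because the Goldman bracket is a Lie bracket and $M(S)\to M(X)$ is onto. For the converse, replace the segments $\gamma_D$ of Section~\ref{cut} by paths in~$X$. Then \eqref{br} and Lemma~\ref{disk} give
\begin{equation}\label{sum}[x,y]_X=\sum_{i,j}s_{ij}\,\langle\Delta_i(x)\Delta_j(y)\rangle,\qquad\sum_{i\subset D}\Delta_i=0 .\end{equation}
The same count, applied to free loops, gives this formula for twice the Goldman bracket of a surface without gates; compare \cite{Tu2}.

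By \eqref{sum}, a disk with at most two sides contributes nothing to the bracket. So the following operations preserve the fundamental group and the bracket. The first transfers to~$Y$ a disk component of~$\Sigma$ having at most two gates. The second replaces a simply connected component of~$Y$ having at most two gates by a disk, which is glued to the core compatibly with the orientation and becomes part of it. Both operations decrease the number of gates. Perform them as long as possible. The core cannot disappear, since the bracket is non-zero. If $Y$ disappears, we have obtained the required surface~$S$.

Otherwise, the only vertices admitting an $\infty$-move are components of~$Y$ with one gate and with group $\ZZ/2\ZZ$. Perform the moves at all of them. Each merged vertex either has weight two, or comes from a disk with at least three gates which has lost only one of them. So no further move is possible. By Theorem~\ref{B}(i), no gates remain. Hence $\Sigma$ is connected, and every component of~$Y$ has one gate and group $\ZZ/2\ZZ$.

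Let $S$ be obtained from~$\Sigma$ by gluing an annulus along each attaching segment. Map $S$ to~$X$, sending each annulus to a loop which generates the corresponding group $\ZZ/2\ZZ$. The induced homomorphism is onto and has the required kernel. Cut each annulus into a disk with sides $1,2,3$, where $2$ and $3$ are the copies of the cut. Then $\Delta_1=-\Delta_2-\Delta_3$ and $\Delta_3=-s^{-1}\Delta_2\,s$, where $s$ is the core loop of the annulus. The contribution of this disk to \eqref{sum} is
$$\langle\Delta_2(x)\,s\,\Delta_2(y)\,s^{-1}\rangle-\langle\Delta_2(x)\,s^{-1}\Delta_2(y)\,s\rangle .$$
It vanishes in $M(X)$, where $s=s^{-1}$. The other disks give $[x,y]_X$. \qed

\subsection{Remark} Lemma~\ref{move} is close in spirit to the reduction of quasi-Poisson manifolds by reducing subgroups in \cite{LS}, which is a sufficient condition for the Jacobi identity. The converse direction of Theorem~\ref{B} rests on the isolation of a single gate in Section~\ref{iso}.

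\end{document}
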